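# Quantum groupoids of fractions

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Chikhladze, Lack and Street made being a quantum groupoid a property of a quantum category. We show that, for a wide class of braided quantum categories, this property can be forced by a calculus of fractions. The theorem concerns opmonoidal monads on a closed monoidal Grothendieck category, and rests on a form of Cramer's rule that needs no determinant. In particular, for every rigid solution of the Yang–Baxter equation over any field, the Hopf envelope of the bialgebra of quantum matrices is a flat localization at the powers of one finite-dimensional subcoalgebra.

## 1. Introduction

Any monoid can be made into a group by adjoining inverses, but the result is hard to describe unless there is a calculus of fractions. For the monoid of $n\times n$ matrices, the corresponding tool is Cramer's rule. It makes the coordinate ring of the general linear group a flat localization of the coordinate ring of the monoid.

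Bruguières, Lack and Virelizier [1] showed that an opmonoidal monad lifts closed structure exactly when its fusion morphisms are invertible. Chikhladze, Lack and Street [2] extended this to monoidal comonads in a monoidal bicategory, and used the Hopf property to single out the quantum groupoids among the quantum categories of [3]. This raises the question of what is involved in making a quantum category Hopf. A bialgebra always has a *Hopf envelope*, that is, a universal morphism to a Hopf algebra [4], [5]. However, its presentation by generators and relations does not describe the kernel of the morphism, and the envelope need not be flat.

The main examples are the bialgebras $A(c)$ associated with Yang–Baxter operators $c$ [6]. For rigid $c$, the corresponding Hopf algebra goes back to Lyubashenko [7] and Schauenburg [8], and Hayashi [9] treated face algebras. Attempts to describe it by fractions have used group-like quantum determinants. Hayashi [10] proved the Ore conditions for group-like elements, and Bennoun and Pfeiffer [11] extended this to weak bialgebras. Determinants were obtained from finite-dimensional quantum exterior algebras in [5], [10], [12] and [13]; see also [14], and [15] for general Hecke operators. Farinati and García [13] pose the problem for all rigid $c$: find a quantum determinant, show that localizing at it gives a Hopf algebra, and identify that Hopf algebra with the universal one. Read literally this is impossible, since $1$ may be the only group-like element.

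We solve the problem after replacing the group-like element by a finite-dimensional subcoalgebra $D$ (Theorems 6.1 and 6.3). Every element of $D$ satisfies Cramer's rule, the Hopf envelope is flat, and its elements are fractions with denominators the powers of $D$. There is no restriction on the field, on the eigenvalues of $c$, or on the growth of $A(c)$. The existence of the Hopf algebra is not new here. Cramer's rule, flatness and the calculus of fractions in this generality are, to our knowledge, new.

These results come from Theorem 4.2, about opmonoidal monads, which also covers transitive braided quantum categories of moderate growth over an arbitrary base algebra (Theorem 5.1). We do not treat quantum categories without a braiding. Over a general base, our quantum groupoid is obtained by universally inverting specified morphisms; we prove that it is universal among all Hopf targets only for bialgebras.

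The idea of exploiting the inequality $\dim\operatorname{End}(V^{\otimes m})<m!$ to find linear relations among braids is taken from Etingof and Penneys [16], who used it to prove rigidity; see also McRae [17]. Here it produces denominators. Section 2 sets up the context, Section 3 proves Cramer's rule, and Section 4 contains the main theorem. The last two sections give the applications.

## 2. The lax centralizer

Fix a field $k$. Let $\mathcal B$ be a $k$-linear Grothendieck category with a $k$-bilinear monoidal structure which is closed on both sides. We suppress the constraints. The tensor product need be neither braided nor exact.

We write $V^\vee$ and ${}^\vee V$ for duals with evaluations $V^\vee\otimes V\to I$ and $V\otimes{}^\vee V\to I$. When both exist there are adjunctions

$$-\otimes{}^\vee V\ \dashv\ -\otimes V\ \dashv\ -\otimes V^\vee,\qquad V^\vee\otimes-\ \dashv\ V\otimes-\ \dashv\ {}^\vee V\otimes-,\tag{2.1}$$

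so tensoring with $V$ is exact.

Let $\mathcal T$ be a small $k$-linear monoidal category with a braiding $c$, equipped with a faithful $k$-linear strong monoidal functor to $\mathcal B$. We omit this functor from the notation, and write $V^r$ for $V^{\otimes r}$.

The *lax centralizer* $\mathcal L$ of $\mathcal T$ is the relative form of the lax centre of [18]; see also [19]. An object is an object $M$ of $\mathcal B$ with morphisms
$$x_V=x^M_V:M\otimes V\longrightarrow V\otimes M,$$
natural in $V\in\mathcal T$, such that
$$x_I=1,\qquad x_{V\otimes W}=(1_V\otimes x_W)(x_V\otimes1_W).\tag{2.2}$$
Morphisms are those of $\mathcal B$ which commute with every $x_V$. The tensor product of $\mathcal B$ lifts to $\mathcal L$ by
$$x_V^{M\otimes N}=(x_V^M\otimes1_N)(1_M\otimes x^N_V).\tag{2.3}$$
The *centralizer* $\mathcal C$ is the full monoidal subcategory of those $M$ for which every $x^M_V$ is invertible.

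**Proposition 2.1.** *Putting $x^V_W=c_{V,W}$ defines a strict monoidal functor $\mathcal T\to\mathcal C$. With this structure on $V$, each $x_V^M$ is a morphism of $\mathcal L$.*

*Proof.* The first assertion restates the braiding axioms. The second asks that $(c_{V,W}\otimes1)\,x_{V\otimes W}=x_{W\otimes V}\,(1\otimes c_{V,W})$, which is naturality of $x$. $\square$

**Definition 2.2.** We call $\mathcal T$ *admissible* when it satisfies three conditions.

- *Rigidity:* each $V\in\mathcal T$ has both duals in $\mathcal L$.
- *Moderate growth:* for each $V\in\mathcal T$ there is an $m$ with $\dim_k\mathcal T(V^m,V^m)<m!$.
- *Transitivity:* the unit $I$ is a simple object of $\mathcal L$.

The duals are not required to lie in $\mathcal T$. Rigidity holds, for instance, if $\mathcal T\to\mathcal B$ factors as a braided strong monoidal functor to a braided autonomous category, followed by a strong monoidal functor. Indeed, the first part of Proposition 2.1 then extends to the autonomous category. When $\mathcal B$ is the category of vector spaces, rigidity implies the other two conditions.

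Until the end of Section 5 we assume that $\mathcal T$ is admissible. To give $x_V$ is to give a morphism $V^\vee\otimes M\otimes V\to M$. So, as in [20], $\mathcal L$ is the category of Eilenberg–Moore algebras for the cocontinuous opmonoidal monad
$$t(M)=\int^{V\in\mathcal T}V^\vee\otimes M\otimes V.$$
Hence $\mathcal L$ is a Grothendieck category whose limits and colimits are formed in $\mathcal B$. By (2.1), the subcategory $\mathcal C$ is closed under limits and colimits.

## 3. Cramer's rule

**Definition 3.1.** A *denominator* is a non-zero endomorphism $b:U\to U$ in $\mathcal T$. It *kills* an object $M$ of $\mathcal L$ when the morphism
$$(b\otimes1_M)\,x_U^M=x_U^M\,(1_M\otimes b)$$
is zero.

**Proposition 3.2.** *Let $b:U\to U$ be a denominator and let $X\in\mathcal L$.*

(a) *If $b$ kills $M$, then it kills $M\otimes X$, $X\otimes M$, and all subobjects and quotients of $M$.*

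(b) *If $b$ kills $M$ and $x^M_U$ is a monomorphism or an epimorphism, then $M=0$.*

(c) *A tensor product of denominators is a denominator.*

(d) *If $i:M\to M'$ is a monomorphism whose cokernel is killed by $b$, then $b$ kills the kernels and cokernels of $i\otimes1_X$ and $1_X\otimes i$.*

*Proof.* (a) For the tensor products use (2.3). For subobjects and quotients use exactness of tensoring with $U$.

(b) The mate $\mathrm{ev}(1\otimes b):U^\vee\otimes U\to I$ of $b$ is a non-zero morphism of $\mathcal L$, and so is an epimorphism by transitivity. It remains one after tensoring with any $N\in\mathcal B$. Therefore $b\otimes1_N\ne0$ whenever $N\ne0$. Using ${}^\vee U$ we likewise get $1_N\otimes b\ne0$. Under the hypothesis of (b), one of $1_M\otimes b$ and $b\otimes1_M$ is zero.

(c) Let $Z$ be the image of $b$, and let $b':U'\to U'$ be a denominator. Then $b\otimes b'$ factors as an epimorphism, followed by the non-zero morphism $1_Z\otimes b'$, followed by a monomorphism.

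(d) The cokernels are covered by (a). Since $b$ kills the cokernel of $i$, there is a morphism $\theta:M'\otimes U\to U\otimes M$ with $(1\otimes i)\theta=x_U^{M'}(1\otimes b)$. As $1_U\otimes i$ is a monomorphism, $x_U^M(1\otimes b)=\theta(i\otimes1)$. So
$$\begin{aligned}
x_U^{M\otimes X}(1\otimes b)&=(\theta\otimes1_X)(1_{M'}\otimes x^X_U)(i\otimes1_X\otimes1_U),\\
x_U^{X\otimes M}(1\otimes b)&=(x^X_U\otimes1_M)(1_X\otimes\theta)(1_X\otimes i\otimes1_U).
\end{aligned}$$
These vanish on $\ker(i\otimes1_X)\otimes U$ and $\ker(1_X\otimes i)\otimes U$ respectively. $\square$

The next result says that $x_V$ is invertible up to denominators which depend only on $V$.

**Theorem 3.3.** *Suppose $\dim_k\mathcal T(V^m,V^m)<m!$. There are denominators $b$ and $b'$, each an endomorphism of some $V^r$ with $r<m$, such that, for every $M\in\mathcal L$, the cokernel of $x^M_V$ is killed by $b$ and its kernel is killed by $b'$.*

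*Proof.* For $1\le i\le r+1$, consider the automorphisms
$$\sigma_i=1_{V^{i-1}}\otimes c_{V,V^{r+1-i}},\qquad \rho_i=c_{V,V^{i-1}}\otimes1_{V^{r+1-i}}$$
of $V^{r+1}$. Thus $\sigma_i$ moves the $i$-th strand to the last place, and $\rho_i$ moves the first strand to the $i$-th place. Writing $U=V^r$, we have
$$\sigma_j\rho_j=c_{V,U}=\sigma_1=\rho_{r+1},\qquad \sigma_i\rho_j=\rho_j\sigma_i\quad(i>j).\tag{3.1}$$
For $i\ge2$ write $\sigma_i=1_V\otimes\sigma_i'$, and for $i\le r$ write $\rho_i=\rho_i'\otimes1_V$.

Consider the linear maps
$$\mathcal T(V^r,V^r)^{\oplus(r+1)}\longrightarrow\mathcal T(V^{r+1},V^{r+1}),\qquad(b_i)\longmapsto\sum_i(b_i\otimes1_V)\sigma_i.$$
If they were injective for all $r<m$, the dimension of $\mathcal T(V^m,V^m)$ would be at least $m!$. So for some $r<m$ there is a relation
$$\sum_{i=1}^{r+1}(b_i\otimes1_V)\,\sigma_i=0\tag{3.2}$$
in which not every $b_i$ is zero. Let $j$ be least with $b_j\ne0$. Composing on the right with $\rho_j$ and using (3.1), we get
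$$(b_j\otimes1_V)\sigma_1+\sum_{i>j}(b_i\rho_j'\otimes1_V)\sigma_i=0.$$
We may therefore assume that $b:=b_1$ is non-zero in (3.2).

Tensor (3.2) on the right with $M$ and precompose with $1_V\otimes x^M_U$. This gives a relation among morphisms $V\otimes M\otimes U\to U\otimes V\otimes M$. By (2.3), its first term is $(b\otimes1)\,x_U^{V\otimes M}$. By naturality and (2.2), the term of index $i\ge2$ is
$$\begin{aligned}
&(b_i\otimes1_V\otimes1_M)(1_V\otimes x_U)(1_V\otimes1_M\otimes\sigma_i')\\
&\quad=(1_U\otimes x_V)(b_i\otimes1_M\otimes1_V)(1_V\otimes x_{V^{r-1}}\otimes1_V)(1_V\otimes1_M\otimes\sigma'_i).
\end{aligned}$$
Let $q:V\otimes M\to Q$ be the cokernel of $x_V$ in $\mathcal L$. Composition with $1_U\otimes q$ annihilates all the terms with $i\ge2$. Hence
$$(b\otimes1_Q)\,x_U^Q\,(q\otimes1_U)=(1_U\otimes q)(b\otimes1)\,x_U^{V\otimes M}=0.$$
Since $q\otimes1_U$ is an epimorphism, $b$ kills $Q$.

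For the kernel, the same count gives, for a possibly different $r<m$ and $U=V^r$, a non-trivial relation
$$\sum_{i=1}^{r+1}\rho_i\,(1_V\otimes b_i)=0.$$
Compose on the left with $\sigma_j$, where $j$ is greatest with $b_j\ne0$. By (3.1) we may then assume that $b':=b_{r+1}$ is non-zero. Tensor the relation on the left with $M$ and postcompose with $x^M_U\otimes1_V$. The last term becomes $x_U^{M\otimes V}(1\otimes b')$. The term of index $i\le r$ becomes
$$(\rho_i'\otimes1_M\otimes1_V)(1_V\otimes x_{V^{r-1}}\otimes1_V)(1_V\otimes1_M\otimes b_i)(x_V\otimes1_U),$$
which vanishes on $\ker(x_V)\otimes U$. So $b'$ kills $\ker(x_V)$. $\square$

**Example 3.4.** Let $V$ be an $n$-dimensional vector space with the usual symmetry. The antisymmetrizer on $V^{n+1}$ is zero. This is a relation (3.2) with $r=n$, in which each $b_i$ is, up to sign, the antisymmetrizer on $V^n$. The morphism $x_V$ is a matrix of commuting operators on $M$, and the first half of the proof shows that its cokernel is annihilated by its determinant.

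## 4. Hopf monads of fractions

Choose a set of objects $V$ whose tensor products give all objects of $\mathcal T$. Let $\mathcal S$ be any set of denominators which is closed under tensor product and contains $1_I$ and, for each chosen $V$, a denominator $b\otimes b'$ with $b,b'$ as in Theorem 3.3. By (2.2), $b\otimes b'$ kills both the kernel and the cokernel of every $x_V^M$. We may take $\mathcal S$ to consist of all denominators. Call an object *killed* if some member of $\mathcal S$ kills it.

The *torsion* objects are those of the smallest localizing subcategory of $\mathcal L$ containing the killed objects. Every non-zero torsion object $M$ has a non-zero killed subobject. Otherwise, by Proposition 3.2(a), no killed object would have a non-zero morphism to the injective hull $E$ of $M$. The objects with no non-zero morphism to $E$ form a localizing subcategory, which would then contain $M$.

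An object $Y$ is *local* when $\mathcal L(-,Y)$ inverts every morphism with torsion kernel and cokernel. Such a $Y$ has no non-zero torsion subobject. We use Gabriel's theorem [21, Chapter III]: the local objects form a reflective subcategory, the reflector $L$ is left exact, and each unit $M\to LM$ has torsion kernel and cokernel.

**Proposition 4.1.** *Let $X\in\mathcal L$. Any right adjoint $G$ to the endofunctor $-\otimes X$ or $X\otimes-$ of $\mathcal L$ preserves local objects.*

*Proof.* We treat $-\otimes X$; the other case is the same. Let $Y$ be local and put $P=GY$. If $N$ is killed then so is $N\otimes X$, whence $\mathcal L(N,P)=0$. So $P\to LP$ is a monomorphism.

If it is not invertible, there is an object $P'$ with $P\subsetneq P'\subseteq LP$ and $P'/P$ killed. By Proposition 3.2(d), $\mathcal L(-,Y)$ inverts $P\otimes X\to P'\otimes X$. Thus $\mathcal L(P',P)\to\mathcal L(P,P)$ is bijective, and $P$ is a retract of $P'$. But then $P'/P$ embeds in the local object $LP$, a contradiction. $\square$

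Recall the criterion of [1, Theorem 3.6], generalized in [2, Theorem 4.3]. An opmonoidal monad on a left (or right) closed monoidal category is left (or right) Hopf if and only if its category of algebras is closed on that side and the forgetful functor preserves the internal homs.

**Theorem 4.2.** *Let $\mathcal T$ be admissible.*

(a) *The centralizer $\mathcal C$ consists of the local objects of $\mathcal L$. In particular, the inclusion $\mathcal C\to\mathcal L$ has an exact left adjoint.*

(b) *The forgetful functor $\mathcal C\to\mathcal B$ is monadic. Its monad $h$ is cocontinuous, opmonoidal, and both left and right Hopf.*

*Proof.* (a) Let $Y$ be local and let $V$ be one of the chosen objects. By (2.1) and Proposition 4.1, both $Y\otimes V$ and $V\otimes Y$ are local. By Theorem 3.3, the morphism $x^Y_V$ between them has torsion kernel and cokernel, so it is invertible. By (2.2), $Y\in\mathcal C$.

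Conversely, an object of $\mathcal C$ has no non-zero killed subobject $N$, since every $x^N_U$ is a monomorphism and Proposition 3.2(b) applies. So, for $Y\in\mathcal C$, the unit $Y\to LY$ is a monomorphism between objects of $\mathcal C$. Its cokernel is torsion and lies in $\mathcal C$, and therefore is zero.

(b) The forgetful functor is conservative, cocontinuous and strong monoidal, and has a left adjoint by (a). So it is monadic, and $h$ is cocontinuous and opmonoidal. It remains to lift the two internal homs.

Let $[X,-]$ be right adjoint to $-\otimes X$ on $\mathcal B$, and suppose $X\in\mathcal C$ and $Y\in\mathcal L$. Since $V$ has a dual, the assignment $g\mapsto(1_V\otimes\mathrm{ev})(g\otimes1_X)$ is a bijection
$$\mathcal B(P,V\otimes[X,Y])\cong\mathcal B(P\otimes X,V\otimes Y).$$
As $x^X_V$ is invertible, there is a unique $x_V:[X,Y]\otimes V\to V\otimes[X,Y]$ such that
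$$(1_V\otimes\mathrm{ev})(x_V\otimes1_X)(1\otimes x_V^X)=x^Y_V(\mathrm{ev}\otimes1_V).$$
Uniqueness gives naturality in $V$ and the equations (2.2). The same bijection shows that, for $M\in\mathcal L$, a morphism $g:M\to[X,Y]$ lies in $\mathcal L$ exactly when $\mathrm{ev}(g\otimes1_X)$ does. So $[X,-]$ lifts to a right adjoint of $-\otimes X$ on $\mathcal L$. By Proposition 4.1 and (a), it takes $\mathcal C$ into $\mathcal C$. Thus $h$ is Hopf on one side.

For the other side, reverse the tensor products of $\mathcal B$ and $\mathcal T$, and give the reversed $\mathcal T$ the braiding $c_{V,W}^{-1}$. Inverting each $x_V$ identifies the new centralizer with the reverse of $\mathcal C$, compatibly with Proposition 2.1. We check that the reversed $\mathcal T$ is admissible.

Growth is unchanged. By (2.1), Proposition 4.1 and (a), the duals $I\otimes V^\vee$ and ${}^\vee V\otimes I$ lie in $\mathcal C$, which gives rigidity. For transitivity, we first note that it was used above only to obtain $I\neq0$ and the conditions $b\otimes1_N\ne0\ne1_N\otimes b$ for non-zero $N\in\mathcal B$. These are invariant under reversal. So the preceding arguments apply to the reversed $\mathcal T$ with these conditions in place of transitivity, and that is all we need. They lift the other internal hom to $\mathcal C$. $\square$

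**Corollary 4.3.** *If all the morphisms $x^M_V$ are epimorphisms, or if all are monomorphisms, then $t$ itself is left and right Hopf.*

*Proof.* By Proposition 3.2(b) the only killed object is zero, so $\mathcal C=\mathcal L$. $\square$

## 5. Quantum groupoids

Let $R$ be any $k$-algebra and let $\mathcal B$ be the category of $R$-bimodules, regarded as right modules over $R^e=R^{\mathrm{op}}\otimes_kR$. Cocontinuous $k$-linear opmonoidal monads on $\mathcal B$ amount to bialgebroids over $R$ [22], which are the quantum categories in the opposite of the category of vector spaces [3]. We use the name *quantum groupoid* when the monad is Hopf on both sides; see [1, Section 7] and [23].

Write $t=-\otimes_{R^e}A$ and $h=-\otimes_{R^e}H$. Then
$$A=\int^{V\in\mathcal T}V^\vee\otimes_kV$$
is the quantum category reconstructed from $\mathcal T$, and $\mathcal L$ is the category of right $A$-modules. The class $[\xi\otimes v]$ acts by $m\mapsto(\mathrm{ev}\otimes1)(\xi\otimes x_V(m\otimes v))$. The inclusion of $\mathcal C$ is restriction along a morphism of bialgebroids $\iota:A\to H$.

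Transitivity says that $R\ne0$ and that no non-zero proper ideal $J$ of $R$ satisfies $JV\subseteq VJ$ for all $V$. It holds whenever $R$ is simple. Moderate growth follows from rigidity whenever $R$ is finite dimensional.

For a denominator $b:U\to U$, let $D_b\subseteq A$ be spanned by the classes $[\xi\otimes bv]$. Then $b$ kills $M$ exactly when $MD_b=0$, and $D_{b\otimes b'}=D_bD_{b'}$.

**Theorem 5.1.** *Let $A$ be the quantum category reconstructed from an admissible $\mathcal T$. Then $H$ is a quantum groupoid, $\iota$ is an epimorphism of rings, and $H$ is flat as a left $A$-module. Moreover:*

(a) *$\iota(a)=0$ if and only if $aD_b=0$ for some $b\in\mathcal S$;*

(b) *for each $z\in H$ there is a $b\in\mathcal S$ with $z\,\iota(D_b)\subseteq\iota(A)$.*

*Proof.* Restriction along $\iota$ is fully faithful and its left adjoint is $-\otimes_AH$. So the first sentence is Theorem 4.2. Also $\iota$ is the unit at the module $A$; hence its kernel and cokernel are torsion, while $H$ has no torsion. It suffices to show that a module is torsion exactly when each of its elements is annihilated by some $D_b$ with $b\in\mathcal S$.

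The set $M_b=\{m\in M: mD_b=0\}$ is a submodule, being the kernel of the mate $M\to U\otimes M\otimes U^\vee$ of $(b\otimes1)x_U$. Consequently $M_b+M_{b'}\subseteq M_{b\otimes b'}$. So the modules with the stated property are sums of killed modules, and they are closed under submodules, quotients and direct sums.

They are also closed under extensions. Indeed, $D_b$ is finitely generated over $R^e$, since $U$ and $U^\vee$ are finitely generated as right and left $R$-modules respectively. So if $mD_b$ lies in the union of the $M_{b'}$, it lies in one of them, and then $mD_{b\otimes b'}=0$. These modules thus form the smallest localizing subcategory containing the killed ones. $\square$

**Example 5.2.** Take a finite strongly connected quiver, with $R$ the algebra of functions on its vertices and $V$ the bimodule spanned by its edges. Let $c:V\otimes_RV\to V\otimes_RV$ be a closable Yang–Baxter face model in the sense of [9]. Let $\mathcal T$ have the powers of $V$ as objects and linear combinations of braids as morphisms. Hayashi's Hopf closure places $(V,c)$ in a braided autonomous category, which gives rigidity. Strong connectedness gives transitivity. So Theorem 5.1 applies to the face algebra of the model.

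## 6. Quantum determinants

We now take $R=k$ and use Sweedler notation. A bialgebra $A$ is *coquasitriangular* when it is equipped with a convolution-invertible form $\beta:A\otimes A\to k$ such that
$$\beta(ab,d)=\beta(a,d_1)\beta(b,d_2),\qquad \beta(a,bd)=\beta(a_1,d)\beta(a_2,b),$$
$$\beta(a_1,b_1)\,a_2b_2=b_1a_1\,\beta(a_2,b_2).$$
Its right comodules are then braided by $v\otimes w\mapsto w_0\otimes v_0\,\beta(v_1,w_1)$. Borrowing a word from [9], we call $A$ *closable* if $\beta$ also has a convolution inverse $\tilde\beta$ as a form on $A\otimes A^{\mathrm{cop}}$. In that case $A^{\mathrm{op}}$ is closable too, with the form $(a,b)\mapsto\beta(b,a)$.

The *matrix* $u$ of a comodule with basis $(e_i)$ is defined by the coaction $e_j\mapsto\sum_ie_i\otimes u_{ij}$. We write $u^{\mathsf T}$ for its transpose.

**Theorem 6.1.** *Let $A$ be a closable coquasitriangular bialgebra with Hopf envelope $\iota:A\to H$. Then $\iota$ is an epimorphism of rings and $H$ is flat over $A$ on both sides. An element $a$ lies in $\ker\iota$ if and only if $aD=0$ for some non-zero subcoalgebra $D$. Every $z\in H$ satisfies $z\,\iota(D)\subseteq\iota(A)$ for some non-zero subcoalgebra $D$. The same holds with $D$ on the left.*

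*Proof.* Let $\mathcal T$ be the category of finite-dimensional right comodules. The bialgebra reconstructed from $\mathcal T$ is $A$, and $x_V(m\otimes v)=v_0\otimes mv_1$.

The action on $V$ given by Proposition 2.1 is $v\cdot a=v_0\,\beta(v_1,a)$. As an algebra morphism $A\to\operatorname{End}(V)^{\mathrm{op}}$, it has a convolution inverse given by $\tilde\beta$, and a convolution inverse on $A^{\mathrm{cop}}$ given by $\beta^{-1}$. These inverses reverse multiplication. Their transposes make $V^*$ into the two duals of the module $V$, just as an antipode and its inverse would. So $\mathcal T$ is admissible.

The space $D_b$ is the coefficient coalgebra of the image of $b$. Every non-zero finite-dimensional subcoalgebra arises in this way, with $b$ its identity morphism. Theorem 5.1 thus provides $A\to H$ with the stated properties on one side. Being Hopf on both sides, $H$ is a Hopf algebra with bijective antipode.

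In a basis, $x_V$ is right multiplication by $u^{\mathsf T}$ on rows of elements of $M$. So $H$ is the algebra obtained from $A$ by universally inverting all the matrices $u^{\mathsf T}$. Applying all this to $A^{\mathrm{op}}$, we find that the algebra $H'$ obtained by universally inverting the matrices $u$ has the mirror properties. In a Hopf algebra with bijective antipode, both $u$ and $u^{\mathsf T}$ are invertible. Therefore $H\cong H'$ under $A$.

Finally, any bialgebra morphism from $A$ to a Hopf algebra inverts every $u$, and so extends uniquely to an algebra morphism on $H$. The extension preserves comultiplication and counit because $\iota$ is an epimorphism of rings. So $H$ is the Hopf envelope. $\square$

**Corollary 6.2.** *A closable coquasitriangular bialgebra $A$ embeds in a Hopf algebra if and only if $aD\ne0$ for all non-zero elements $a$ and non-zero subcoalgebras $D$. Every such embedding extends to an embedding of the Hopf envelope.*

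*Proof.* The first assertion is the description of $\ker\iota$. For the second, suppose the extension annihilates $z$, and choose $D$ with $z\,\iota(D)\subseteq\iota(A)$. Then $z\,\iota(D)=0$. The antipode gives $\iota(D)H=H$, so $z=0$. $\square$

Now let $V$ be a vector space of dimension $n\ge1$, and let $c$ be an invertible solution of the braid equation on $V\otimes V$. It is *rigid* when its mate $V^*\otimes V\to V\otimes V^*$ is invertible. The bialgebra $A(c)$ is generated by the entries of the matrix $u$ of $V$, subject to the quadratic relations which make $c$ a comodule morphism. It is graded and coquasitriangular.

Rigidity says that $\beta$ is invertible on $C\otimes C^{\mathrm{cop}}$, where $C$ is spanned by the $u_{ij}$. The pullback of $\beta$ to $C^{\otimes p}\otimes(C^{\otimes q})^{\mathrm{cop}}$ is a product of copies of this invertible element. An element of a subalgebra of a finite-dimensional algebra is invertible in the subalgebra as soon as it is invertible in the whole. So $\beta$ is invertible on each $C^p\otimes(C^q)^{\mathrm{cop}}$, and $A(c)$ is closable.

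**Theorem 6.3.** *Let $c$ be rigid and let $\iota:A(c)\to H$ be the Hopf envelope. There is a non-zero subcoalgebra $D$ of $A(c)$, homogeneous of degree less than $6n^2$, with the following properties.*

(a) *For each $y\in D$ there is a matrix $\tilde u$ over $A(c)$ with $u\tilde u=y\cdot1$.*

(b) *We have $\iota(a)=0$ if and only if $D^pa=0$ for some $p$. Every $z\in H$ satisfies $\iota(D)^pz\subseteq\iota(A(c))$ for some $p$.*

*Furthermore, if $g$ is any group-like element such that $u\tilde u=g\cdot1$ for some matrix $\tilde u$, then $H=A(c)[g^{-1}]$.*

*Proof.* The opposite of $A(c)$ is $A(\tau c\tau)$, where $\tau$ is the usual symmetry, and $\tau c\tau$ is again rigid. So it is enough to prove the mirror statements for $A=A(c)$, with $\tilde uu^{\mathsf T}$ in place of $u\tilde u$ and with $D$ on the right.

Let $\mathcal T$ have the powers of $V$ as objects and linear combinations of braids as morphisms. An object of $\mathcal L$ is determined by a single $x_V$ such that $x_{V\otimes V}$ is natural for $c$; this is precisely a right $A$-module. As before, $\mathcal T$ is admissible. The resulting Hopf algebra is obtained by inverting $u^{\mathsf T}$. Its antipode is bijective, so it inverts all transposed comodule matrices, and it coincides with the $H$ of Theorem 6.1.

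For $m=3n^2$ we have $m!>(m/e)^m>n^{2m}$. Take $b$ and $b'$ from Theorem 3.3 for this $m$. Let $\mathcal S$ consist of the tensor powers of $b\otimes b'$, and put $D=D_{b\otimes b'}$. Then (b) is Theorem 5.1.

For (a), the cokernel of $x^A_V:A\otimes V\to V\otimes A$ is annihilated by $D$. So its image contains the elements
$$(v\otimes1)\cdot d=v_0\,\beta(v_1,d_1)\otimes d_2\qquad(v\in V,\ d\in D).$$
This formula defines an endomorphism of $V\otimes D$, whose inverse is obtained by replacing $\beta$ with $\tilde\beta$. Hence the image contains each $e_l\otimes y$. That is, there are elements $\tilde u_{lj}\in A$ with $\sum_j\tilde u_{lj}u_{ij}=\delta_{li}\,y$.

Finally, suppose $\tilde uu^{\mathsf T}=g\cdot1$. Then $x_V^M$ is surjective for every module $M$ on which $g$ acts invertibly. Now $g$ acts invertibly on the $H$-module $V$. So it acts invertibly on $M\otimes V$ and $V\otimes M$, and hence on $K=\ker x^M_V$. Thus every $x_{V^r}^K$ is surjective. By Theorem 3.3 and Proposition 3.2(b), $K=0$, so $M$ is an $H$-module. Conversely $g$ is invertible in $H$. Therefore $H$ and $A[g^{-1}]$ have the same modules, and so are isomorphic under $A$. $\square$

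The last assertion applies to all the quantum determinants constructed in [13], since each satisfies such a one-sided identity.

**Example 6.4.** A subcoalgebra cannot in general be replaced by a group-like element. In characteristic zero, let $c$ be the signed symmetry on a super vector space of dimension $1|1$. It is rigid. By Schur–Weyl duality, every simple $A(c)$-comodule of positive degree has dimension $2$. So $1$ is the only group-like element, while $A(c)$ is not Hopf because $u$ has positive degree.

Nor can rigidity be omitted. If $n\ge2$ and $c$ is the identity of $V\otimes V$, then $A(c)$ is the free algebra on the $u_{ij}$. The first row of $u$ defines an injective morphism of right modules $A(c)^n\to A(c)$. Over the Hopf envelope this row belongs to an invertible matrix, and so has a non-zero kernel. Hence the envelope is not flat.

## References

[1] A. Bruguières, S. Lack and A. Virelizier, Hopf monads on monoidal categories, Advances in Mathematics **227** (2011), 745–800.

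[2] D. Chikhladze, S. Lack and R. Street, Hopf monoidal comonads, Theory and Applications of Categories **24** (2010), 554–563.

[3] B. Day and R. Street, Quantum categories, star autonomy, and quantum groupoids, Fields Institute Communications **43** (2004), 187–226.

[4] M. Takeuchi, Free Hopf algebras generated by coalgebras, Journal of the Mathematical Society of Japan **23** (1971), 561–582.

[5] Yu. I. Manin, *Quantum groups and non-commutative geometry*, Centre de Recherches Mathématiques, Montréal, 1988.

[6] L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, Quantization of Lie groups and Lie algebras, Leningrad Mathematical Journal **1** (1990), 193–225.

[7] V. V. Lyubashenko, Hopf algebras and vector symmetries, Russian Mathematical Surveys **41** (1986), 153–154.

[8] P. Schauenburg, *On coquasitriangular Hopf algebras and the quantum Yang–Baxter equation*, Algebra Berichte **67**, Munich, 1992.

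[9] T. Hayashi, Coribbon Hopf (face) algebras generated by lattice models, Journal of Algebra **233** (2000), 614–641.

[10] T. Hayashi, Quantum groups and quantum determinants, Journal of Algebra **152** (1992), 146–165.

[11] S. Bennoun and H. Pfeiffer, Weak bialgebras of fractions, arXiv:1212.5775.

[12] D. I. Gurevich, Algebraic aspects of the quantum Yang–Baxter equation, Leningrad Mathematical Journal **2** (1991), 801–828.

[13] M. A. Farinati and G. A. García, Quantum function algebras from finite-dimensional Nichols algebras, arXiv:1805.11736.

[14] M. A. Farinati, Universal quantum (semi)groups and Hopf envelopes, arXiv:2008.09937; erratum, arXiv:2207.03528.

[15] Phùng Hô Hai, On matrix quantum groups of type $A_n$, International Journal of Mathematics **11** (2000), 1115–1146.

[16] P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

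[17] R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

[18] B. Day, E. Panchadcharam and R. Street, Lax braidings and the lax centre, Contemporary Mathematics **441** (2007), 1–17.

[19] S. Majid, Representations, duals and quantum doubles of monoidal categories, Rendiconti del Circolo Matematico di Palermo (2) Supplemento **26** (1991), 197–206.

[20] B. Day and R. Street, Centres of monoidal categories of functors, Contemporary Mathematics **431** (2007), 187–202.

[21] P. Gabriel, Des catégories abéliennes, Bulletin de la Société Mathématique de France **90** (1962), 323–448.

[22] K. Szlachányi, The monoidal Eilenberg–Moore construction and bialgebroids, Journal of Pure and Applied Algebra **182** (2003), 287–315.

[23] P. Schauenburg, Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras), Contemporary Mathematics **267** (2000), 273–299.
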